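\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}

\newcommand{\reals}{\mathbb{R}}
\newcommand\Img{\operatorname{Im}}
\newcommand\Ker{\operatorname{Ker}}

\begin{document}

\title{Hodge Theory at a Fixed Scale: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hodge theory reads the topology of a space from the kernel of a Laplacian.
Bartholdi, Schick, Smale and Smale built such a Laplacian from a metric, a
measure and a scale $\alpha$. They proved that on a compact Riemannian manifold,
for $\alpha$ below an explicit bound, it has a Hodge decomposition and recovers
de Rham cohomology. We give a short proof of their theorem, whose only geometric
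ingredients are the triangle inequality and the convexity of balls. It needs no
curvature bound, and applies to every $\alpha$ below the convexity radius.
\end{abstract}

\section{Introduction}\label{sec:intro}

Classical Hodge theory represents each real cohomology class of a compact
Riemannian manifold by a unique harmonic form. Its Laplacian is a differential
operator, and so is not available on a space which has only a metric and a
measure.

Several substitutes have been studied. Eckmann \cite{Eckmann} treated finite
complexes, and Pansu \cite{Pansu} used square integrable Alexander-Spanier
cochains. Bartholdi, Schick, Smale and Smale \cite{BSSS} developed the Hodge
theory of such cochains at a fixed scale. See Smale and Smale \cite{SS}, Genton
\cite{Genton}, and Hinz and Kommer \cite{HK} for later developments.

The theory of \cite{BSSS} starts from a compact metric space with a probability
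measure, and a scale $\alpha>0$. A \emph{witness} of a tuple
$(x_0,\dots,x_\ell)$ is a point at distance at most $\alpha$ from every $x_j$.
An $\ell$-form is an alternating function on the set $U^{\ell+1}$ of tuples
which have a witness. The Alexander-Spanier coboundary $\delta$ and its
$L^2$-adjoint define the Laplacian $\Delta=\delta^*\delta+\delta\delta^*$. One
then faces:

\begin{problem}
When does $\delta$ have closed range, and when is the $L^2$-cohomology
$H^\ell_{\alpha,L^2}$ the usual cohomology of the space?
\end{problem}

The range is not always closed \cite[Appendix A]{BSSS}. For manifolds both
questions are answered by the following theorem, which we prove in Sections
\ref{sec:scale} and \ref{sec:cohomology}.

\begin{theorem}\label{thm:main}
Let $M$ be a compact Riemannian manifold with strong convexity radius $\rho$,
and let $\mu$ be a Borel probability measure on $M$ which is positive on
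nonempty open sets. If $0<\alpha<\rho$, then for every $\ell\ge0$ there is an
orthogonal decomposition into closed subspaces
\[
L^2_a(U^{\ell+1})=\Img\delta_{\ell-1}\oplus\Img\delta_\ell^*\oplus\Ker\Delta_\ell .
\]
Each $L^2$-cohomology class contains exactly one harmonic form, and
\[
\Ker\Delta_\ell\cong H^\ell_{\alpha,L^2}\cong H^\ell_{dR}(M).
\]
\end{theorem}

This is the main theorem of \cite{BSSS}, where it is proved for
$\alpha<\min\{\rho,\pi/(2\sqrt\kappa)\}$, with $\kappa>0$ an upper bound for the
sectional curvatures.\footnote{This is the bound in Section 9 of \cite{BSSS}.
The bound $\max\{\rho,\sqrt\pi/2\kappa\}$ in the introduction of the arXiv
version is a misprint. On a flat torus it would allow every $\alpha$, whereas
the cohomology vanishes in positive degrees once $\alpha$ exceeds the diameter.}
The same paper shows that $L^p$, arbitrary, continuous and smooth forms all give
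the same cohomology. We recover this too, for all $\alpha<\rho$, in Theorems
\ref{thm:Lp} and \ref{thm:smooth}.

The proof in \cite{BSSS} uses a bicomplex in which tuples are sorted by the
balls of a finite cover that \emph{contain} them. These balls have radius larger
than $\alpha$, so it is hard to find a point over which all the tuples in an
intersection of balls can be coned. The existence of enough such points is
called Hypothesis $(\ast)$ there. It is verified by means of radii and midpoints
of closed sets, the continuity of witness sets in the Hausdorff metric, and two
applications of the Rauch comparison theorem. Hinz and Kommer \cite{HK}, who
allow unbounded kernels, follow the same route under a variant of $(\ast)$.

We sort tuples by the balls that \emph{contain one of their witnesses}. The
balls can then be small, and every point of a ball is a cone point by the
triangle inequality. Thus Hypothesis $(\ast)$ and its verification drop out. In
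exchange we apply the nerve theorem, which is needed for $M$ in any case, also
to the convex set of witnesses of a tuple.

Several of the ideas used below are borrowed. The bicomplex method is Weil's
\cite{Weil,BottTu}. Its use for this problem, the witness sets and the cone
formula are from \cite{BSSS}. So is the passage from finite dimensional
cohomology to closed range, which is attributed there to Weinberger. Exchanging
the roles of vertices and witnesses goes back to Dowker \cite{Dowker}. Our
argument is an $L^p$ version of the principle that two complexes are equivalent
if they are linked by a relation with contractible fibers on both sides; see
Quillen \cite[Proposition 1.7]{Quillen} and Yoon \cite{Yoon}. Complexes of
simplices with a witness in a prescribed set appear in Attali and Lieutier
\cite{AL} as restricted \v Cech complexes. Our contribution is to build the
bicomplex from such complexes, and to observe that its rows can then be solved
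pointwise by finitely many matrices, so that integrability is automatic.

\section{Forms at scale $\alpha$}\label{sec:scale}

In this section we fix notation and reduce Theorem \ref{thm:main} to a
computation of cohomology. Throughout, $M$, $\mu$ and $\alpha$ are as in that
theorem. The manifold is connected and without boundary, $d$ is the Riemannian
distance, and $B_r(z)$ is the closed ball of radius $r$ about $z$.

We call $A\subset M$ \emph{convex} if any two points of $A$ are joined by
exactly one minimizing geodesic of $M$, and this geodesic lies in $A$. The
strong convexity radius $\rho$ is the largest number such that all balls of
smaller radius are convex. Intersections of convex sets are convex. A nonempty
convex set contracts to any of its points along minimizing geodesics; the
contraction is continuous because these geodesics are unique and a limit of
minimizing geodesics is minimizing.

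For $x=(x_0,\dots,x_\ell)\in M^{\ell+1}$ put
\[
w(x)=\bigcap_{j=0}^{\ell}B_\alpha(x_j),\qquad
U^{\ell+1}=\{x\in M^{\ell+1}: w(x)\neq\emptyset\}.
\]
The witness set $w(x)$ is compact and convex. We give subsets of $M^{\ell+1}$
the product measure, and write $L^p_a$ for the alternating real $L^p$-functions,
$1\le p\le\infty$, and $F_a$ for all alternating real functions. The coboundary
\[
\delta_\ell f(x_0,\dots,x_{\ell+1})=\sum_{j=0}^{\ell+1}(-1)^j
f(x_0,\dots,\hat x_j,\dots,x_{\ell+1})
\]
satisfies $\delta^2=0$. It is bounded on $L^p$, since each term has norm at most
$\|f\|_p$. The cohomology spaces of the complexes $L^p_a(U^{\ell+1})$ and
$F_a(U^{\ell+1})$, $\ell\ge0$, are denoted by $H^\ell_{\alpha,L^p}$ and
$H^\ell_\alpha$. For $p=2$ we set
$\Delta_\ell=\delta_\ell^*\delta_\ell+\delta_{\ell-1}\delta_{\ell-1}^*$, with
$\delta_{-1}=0$.

\begin{lemma}\label{lem:hodge}
If all the spaces $H^\ell_{\alpha,L^2}$ are finite dimensional, then the
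decomposition in Theorem \ref{thm:main} holds, and the natural map
$\Ker\Delta_\ell\to H^\ell_{\alpha,L^2}$ is bijective.
\end{lemma}

\begin{proof}
Let $Z$ be a finite dimensional complement of $\Img\delta_{\ell-1}$ in
$\Ker\delta_\ell$. The map $(f,z)\mapsto\delta f+z$ is a bounded bijection from
$(\Ker\delta_{\ell-1})^\perp\oplus Z$ to $\Ker\delta_\ell$, hence a
homeomorphism. So $\delta$ has closed range in every degree, and the closed
range theorem gives $\Img\delta_\ell^*=(\Ker\delta_\ell)^\perp$. Finally,
$\langle\Delta f,f\rangle=\|\delta f\|^2+\|\delta^*f\|^2$ shows that
$\Ker\Delta_\ell$ is the orthogonal complement of $\Img\delta_{\ell-1}$ in
$\Ker\delta_\ell$.
\end{proof}

\section{Identification of the cohomology}\label{sec:cohomology}

In this section we prove the following theorem. Together with Lemma
\ref{lem:hodge} it gives Theorem \ref{thm:main}.

\begin{theorem}\label{thm:Lp}
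For $\ell\ge0$ and $1\le p\le\infty$, the spaces $H^\ell_{\alpha,L^p}$ and
$H^\ell_\alpha$ are finite dimensional and isomorphic to $H^\ell_{dR}(M)$.
\end{theorem}

We begin with two standard facts. The first is the usual comparison of the edges
of a bicomplex \cite[\S8]{BottTu}.

\begin{lemma}\label{lem:bicomplex}
Let $C^{k,\ell}$, $k,\ell\ge-1$, be vector spaces with commuting differentials
$c\colon C^{k,\ell}\to C^{k+1,\ell}$ and
$\delta\colon C^{k,\ell}\to C^{k,\ell+1}$. Suppose that the rows
$0\to C^{-1,\ell}\to C^{0,\ell}\to\cdots$ are exact for $\ell\ge0$, and that the
columns $0\to C^{k,-1}\to C^{k,0}\to\cdots$ are exact for $k\ge0$. Then the left
edge $(C^{-1,\ell})_{\ell\ge0}$ and the bottom edge $(C^{k,-1})_{k\ge0}$ have
isomorphic cohomology, naturally with respect to maps of such bicomplexes.
\end{lemma}

\begin{proof}
The two edges map, by $c$ and $\delta$, to the total complex of the part
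$k,\ell\ge0$, whose differential is $c+(-1)^k\delta$. Up to signs and a shift,
the mapping cone of the first map is the total complex of the part $\ell\ge0$.
In a cocycle of this complex, the nonzero component with least $\ell$ is
$c$-closed, hence $c$-exact. Subtracting a coboundary removes it, and otherwise
changes only a component with larger $\ell$. After finitely many steps we reach
zero. So the cone is exact, and the first map is an isomorphism in cohomology.
By symmetry, so is the second.
\end{proof}

The second fact is the nerve theorem \cite[Corollary 4G.3]{Hatcher}: if all
nonempty finite intersections of members of an open cover of a paracompact space
are contractible, then the space is homotopy equivalent to the nerve of the
cover.

Cover $M$ by closed balls $V_1,\dots,V_n$ of radius $\alpha/2$. For
$I\subset\{1,\dots,n\}$ put $V_I=\bigcap_{i\in I}V_i$, with $V_\emptyset=M$. For
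nonempty $A\subset M$ let
\[
N(A)=\{I: A\cap V_I\neq\emptyset\}.
\]
This is a finite simplicial complex, in which we count $\emptyset$ as a simplex
of dimension $-1$. We abbreviate $N=N(M)$ and $N_x=N(w(x))$.

\begin{lemma}\label{lem:nerve}
The complex $N$ is homotopy equivalent to $M$, and $N_x$ is contractible for
every $x\in U^{\ell+1}$, $\ell\ge0$.
\end{lemma}

\begin{proof}
Let $A$ be $M$ or $w(x)$. By compactness, $N(A)$ does not change if the $V_i$
are replaced by concentric open balls of slightly larger radius. These cut out
an open cover of $A$ whose nonempty intersections are convex, hence
contractible. So $N(A)$ is homotopy equivalent to $A$, and $w(x)$ is
contractible.
\end{proof}

We now define the bicomplex. For $I\in N$ let
\[
U_I^{\ell+1}=\{x\in M^{\ell+1}: w(x)\cap V_I\neq\emptyset\}
\]
be the set of tuples with a witness in $V_I$. These sets are compact, they
shrink as $I$ grows, and $U_\emptyset^{\ell+1}=U^{\ell+1}$. Having a witness in
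$V_I$ is preserved by permuting or deleting entries, so $\delta$ acts on
alternating functions on these sets. We also allow $\ell=-1$. Then $U_I^0$
consists of the empty tuple, with mass one; a function on it is a real number,
which $\delta$ sends to the corresponding constant function. For $k,\ell\ge-1$
put
\[
C^{k,\ell}=\bigoplus_{I\in N,\ |I|=k+1}L^p_a(U_I^{\ell+1}),\qquad
(cf)_I=\sum_j(-1)^jf_{I\setminus\{i_j\}}\big|_{U_I^{\ell+1}},
\]
where $i_0<i_1<\cdots$ are the elements of $I$. Then $c^2=0$ and
$c\delta=\delta c$. The left edge is the complex $L^p_a(U^{\ell+1})$, and the
bottom edge is the simplicial cochain complex of $N$. We form the same bicomplex
with $F_a$ in place of $L^p_a$. The next two propositions apply to both.

\begin{proposition}\label{prop:columns}
The columns with $k\ge0$ are exact.
\end{proposition}

\begin{proof}
Fix $I\in N$ and $i\in I$. Since $V_i$ has diameter at most $\alpha$, a witness
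of $x$ in $V_I$ is also a witness of $(t,x)$ for every $t\in V_i$. That is,
\begin{equation}\label{eq:cone}
V_i\times U_I^{\ell}\subset U_I^{\ell+1}\qquad\text{for all }\ell\ge0 .
\end{equation}
So a form $f$ on $U_I^{\ell+1}$ and a point $t\in V_i$ define a form
$f_t=f(t,\cdot)$ on $U_I^\ell$, and by the definition of $\delta$,
\begin{equation}\label{eq:homotopy}
\delta f(t,x)=f(x)-\delta(f_t)(x)\qquad\text{for }x\in U_I^{\ell+1}.
\end{equation}
Hence $\delta f=0$ implies $f=\delta(f_t)$. For $F_a$ any $t\in V_i$ will do.
For $L^p_a$, Fubini's theorem shows that for almost every $t\in V_i$ we have
$f_t\in L^p_a$ and $\delta f(t,\cdot)=0$ almost everywhere; such a $t$ exists
because $\mu(V_i)>0$. Lastly, the constants inject, since $V_i\subset U_I^1$.
\end{proof}

\begin{proposition}\label{prop:rows}
The rows with $\ell\ge0$ are exact.
\end{proposition}

\begin{proof}
The augmented cochain complex of a contractible simplicial complex is exact. For
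each of the finitely many contractible subcomplexes $L$ of $N$ we may therefore
fix a linear map $s_L$ of degree $-1$ on this cochain complex, with $cs_Lz=z$
for every cocycle $z$.

For $x\in U^{\ell+1}$ we have $x\in U_I^{\ell+1}$ exactly when $I\in N_x$. So
$f\in C^{k,\ell}$ assigns to each $x$ a $k$-cochain $f(x)=(f_I(x))_{I\in N_x}$
on $N_x$, and $(cf)(x)$ is its simplicial coboundary. Suppose that $cf=0$. By
Lemma \ref{lem:nerve} we can define
\[
g(x)=s_{N_x}f(x),
\]
and then $cg=f$. The finitely many sets $\{x:N_x=L\}$ are Borel and invariant
under permutations, and on each of them the components of $g$ are fixed linear
combinations of those of $f$. So $g$ is alternating, and is in $L^p$ if $f$ is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lp}]
By the two propositions and Lemma \ref{lem:bicomplex}, both
$H^\ell_{\alpha,L^p}$ and $H^\ell_\alpha$ are isomorphic to the finite
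dimensional space $H^\ell(N;\reals)$. By Lemma \ref{lem:nerve} and de Rham's
theorem, $H^\ell(N;\reals)\cong H^\ell(M;\reals)\cong H^\ell_{dR}(M)$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Continuous and smooth forms}\label{sec:smooth}

In this section, which is not needed for Theorem \ref{thm:main}, we treat the
two remaining kinds of forms considered in \cite{BSSS}. A function on a subset
of $M^{\ell+1}$ is called smooth if it is locally the restriction of a smooth
function on $M^{\ell+1}$. Let $H^\ell_{\alpha,cont}$ and
$H^\ell_{\alpha,smooth}$ be the cohomology spaces of the continuous and of the
smooth forms on the sets $U^{\ell+1}$.

\begin{theorem}\label{thm:smooth}
For $\ell\ge0$ and $1\le p\le q\le\infty$, the natural maps
\[
H^\ell_{\alpha,smooth}\to H^\ell_{\alpha,cont}\to H^\ell_{\alpha,L^q}\to
H^\ell_{\alpha,L^p}\qquad\text{and}\qquad H^\ell_{\alpha,cont}\to H^\ell_\alpha
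\]
are isomorphisms.
\end{theorem}

We will run the argument of Section \ref{sec:cohomology} with germs, and so need
the cone to be defined slightly beyond $U_I^{\ell+1}$. This takes two lemmas.
The first is known, and the device of moving the center appears in Dibble
\cite{Dibble}. We use Berger's theorem \cite{Berger} that on a compact manifold
$\rho$ is at most half the injectivity radius.

\begin{lemma}\label{lem:strict}
If $u\neq v$ lie in $B_\alpha(z)$ and $m$ is an interior point of the minimizing
geodesic from $u$ to $v$, then $d(z,m)<\alpha$.
\end{lemma}

\begin{proof}
Otherwise $d(z,m)=\alpha$. Prolong the geodesic from $m$ to $z$ by a length
$0<\eta<\rho-\alpha$, to a point $z'$. It remains minimizing, so
$d(z',m)=\alpha+\eta$. We have $d(z',u)\le\eta+d(z,u)\le\alpha+\eta$. Equality
throughout would make the path from $z'$ through $z$ to $u$ an unbroken geodesic
of length $\alpha+\eta$, forcing $u=m$. The same holds for $v$. So a ball about
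$z'$ of radius less than $\alpha+\eta$ contains $u$ and $v$ but not $m$,
contrary to its convexity.
\end{proof}

The case distinction in the next proof is taken from \cite[Section 9]{BSSS}.

\begin{lemma}\label{lem:near}
Let $i\in I\in N$, and let $t$ be the center of $V_i$. Then
$(t,y)\in U^{\ell+2}$ for all $y$ in a neighborhood of $U_I^{\ell+1}$ in
$U^{\ell+1}$.
\end{lemma}

\begin{proof}
Let $x\in U_I^{\ell+1}$ and $u\in w(x)\cap V_I$. As $d(t,u)\le\alpha/2$, it is
enough to show that every $y\in U^{\ell+1}$ close to $x$ has a witness within
$\alpha/2$ of $u$. If $w(x)=\{u\}$, this follows from compactness, since as
$y\to x$ the witnesses of $y$ can accumulate only in $w(x)$. Otherwise take
another point $v\in w(x)$, and an interior point $m$ of the geodesic from $u$ to
$v$ with $d(u,m)\le\alpha/2$. By Lemma \ref{lem:strict}, $d(x_j,m)<\alpha$ for
all $j$, so $m$ is a witness of every $y$ close to $x$.
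\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
In the bicomplex, replace $L^p_a(U_I^{\ell+1})$ by the space of germs along
$U_I^{\ell+1}$ of continuous (respectively smooth) alternating functions,
defined on neighborhoods of $U_I^{\ell+1}$ in $U^{\ell+1}$. The bottom edge is
unchanged, and the left edge becomes the complex of continuous (respectively
smooth) forms.

The columns are exact. Indeed, let $t$ be the center of $V_i$. By
\eqref{eq:cone} and Lemma \ref{lem:near}, the map $f\mapsto f_t$ is defined on
germs, and \eqref{eq:homotopy} holds for germs.

For the rows, let $cf=0$. Each $x\in U^{\ell+1}$ has an open neighborhood $O_x$
in $U^{\ell+1}$ which misses the compact sets $U_I^{\ell+1}$ with $I\notin N_x$,
and is so small that $(f_I(y))_{I\in N_x}$ is defined and is a cocycle on $N_x$
for all $y\in O_x$. Applying the single linear map $s_{N_x}$ gives functions
$g^x_J$ on $O_x$, for $J\in N_x$, which are as regular as $f$ and satisfy
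$(cg^x)_I=f_I$ for $I\in N_x$. Put $g^x_J=0$ for $J\notin N_x$. Take a smooth
partition of unity $\{\phi_x\}$ on $U^{\ell+1}$ subordinate to finitely many of
the $O_x$, and let $g=\sum\phi_xg^x$. Near $U_I^{\ell+1}$ the functions $\phi_x$
with $I\notin N_x$ vanish, so there $(cg)_I=\sum\phi_xf_I=f_I$.
Antisymmetrization commutes with $c$ and fixes $f$, so we may take $g$
alternating.

Thus Lemma \ref{lem:bicomplex} applies. Inclusion, and restriction of germs to
the compact sets $U_I^{\ell+1}$, extend each map in the theorem to a map of
bicomplexes which is the identity on the bottom edge. By naturality, it is an
isomorphism on the cohomology of the left edge.
\end{proof}

\begin{remark}
In \cite{BSSS} the $L^p$-forms are also mapped to arbitrary forms. For this one
has to use everywhere defined Borel forms of finite $L^p$-norm, rather than
their classes. The proofs of Propositions \ref{prop:columns} and \ref{prop:rows}
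apply to these as well. By the same naturality, their maps to $L^p_a$ and to
$F_a$ are isomorphisms in cohomology.
\end{remark}

\section{Remarks and open problems}

We close with some comments on the reach of the method.

\begin{itemize}
\item Sections \ref{sec:scale} and \ref{sec:cohomology} use the smooth structure
only through de Rham's theorem. Theorems \ref{thm:main} and \ref{thm:Lp}
therefore hold, with real singular cohomology, for every compact geodesic metric
space whose closed balls of radius at most $\alpha$ are convex. This condition
takes the place of the criterion $(\ast)$ of \cite{BSSS}, which we have bypassed
and not reproved.

\item Since the ranges are closed, the nonzero spectrum of $\Delta_\ell$ is
bounded away from zero. Can the matrices $s_L$ be chosen so as to give a useful
estimate of this gap?

\item By Theorem \ref{thm:smooth}, every $L^2$-class has a smooth
representative. Our argument does not decide whether the harmonic representative
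is continuous, which is the Harmonic Regularity Problem of \cite{BSSS}.
\end{itemize}

\end{document}
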